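\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp Bounds for the Dirac and the Foldy-Wouthuysen Probability Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirac density and the Foldy-Wouthuysen (FW) density are competing candidates for the position probability density of a massive spin-$1/2$ particle. The FW probability is known to depend on the inertial frame. We determine the size of this defect and how far it can be repaired. The FW probability of a half-space changes with the rapidity of the observer at a maximal rate of exactly $\max_k k/\cosh\pi k=0.21096\ldots$, for every mass, and the total change can be arbitrarily close to $1$. Every Lorentz invariant probability therefore differs from the FW probability by at least $1/2$ in the worst case. The Dirac density attains this bound: in every state and every region the two probabilities differ by less than $1/2$. Finally, the Dirac probability of a half-space is the infinite-rapidity limit of the FW probability, and the Dirac density is the only invariant density whose half-space probabilities always lie within the range of the FW values of the different observers. The optimality and the uniqueness assume neither positivity nor locality of the competing densities.
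\end{abstract}

\maketitle

\section{Introduction}

Relativistic quantum mechanics (QM) offers two natural expressions for the probability of finding an electron near a given point. The Dirac density $\rho_D=\psi_D^\dagger\psi_D$ is the time component of a conserved 4-vector \cite{Dirac,Thaller}. The Foldy-Wouthuysen (FW) density $\rho_{FW}=\psi_{FW}^\dagger\psi_{FW}$ \cite{FW} is the distribution of the Newton-Wigner (NW) position operator \cite{NW}, which is free of Zitterbewegung. In the discussion of relativistic vortex beams, Silenko \textit{et al.} advocated the FW density \cite{SilenkoReply,Zou}, while Bialynicki-Birula and Bialynicka-Birula defended the Dirac density \cite{BirulaComment}.

Choi and Han \cite{ChoiHan} decided in favor of the Dirac density. They argued that the FW density is not the time component of a 4-vector, so that a particle confined to a box for one observer may be found outside it by another. Castrigiano \cite{Castrigiano} had proved that NW localization is frame dependent and that Dirac localization is causal. Castrigiano, De Rosa, and Moretti \cite{CDM} recently extended the Dirac localization to all achronal surfaces, studied its high-boost limit, and compared the two position operators, whose difference is bounded. It is also known that the FW transformation smears functions over about a Compton wavelength \cite{Rusin}, and that the superluminal spreading of wave packets within one frame can be quantified \cite{Eckstein}.

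These results leave two questions, which to our knowledge have not been answered. How much can the FW probabilities of two observers disagree? And if the FW density is replaced by a Lorentz invariant one, what is the smallest change required, and which density achieves it?

In this paper we answer both. For two observers of relative rapidity $\chi$, we bound the largest disagreement about a half-space from above and from below [Eq.~(\ref{eq:main1})]. The bounds hold for every mass and are sharp both as $\chi\to0$ and as $\chi\to\infty$. We then show that the smallest worst-case distance between the FW probability and any invariant probability is exactly $1/2$, and that the Dirac density attains it [Eq.~(\ref{eq:main2})]. We also recover the Dirac density from the FW probabilities alone [Eq.~(\ref{eq:limit})], which leads to a uniqueness statement.

The plan is as follows. Section~\ref{sec:prob} compares the two densities in one frame and computes their half-space probabilities. Section~\ref{sec:req} derives the invariance required by the continuity equation and proves the results on frame dependence, optimality, and uniqueness. Section~\ref{sec:conc} concludes. The estimate behind the sharp rate is derived in Appendix~\ref{sec:app}.

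\section{Position probabilities in the Dirac and the FW representations}
\label{sec:prob}

We set $\hbar=c=1$, take $m>0$ unless stated otherwise, and use the standard representation of the Dirac matrices. All states are normalized and have positive energy. We write $P_D(\Delta)$ and $P_{FW}(\Delta)$ for the integrals of the two densities over a measurable region $\Delta$ at time $0$.

Consider a Hamiltonian $H=\beta m+\mathcal O$, where $\mathcal O$ is self-adjoint and anticommutes with $\beta$. This includes the free particle, $\mathcal O=\boldsymbol\alpha\cdot{\bf p}$, and a particle in a static magnetic field. With $E=\sqrt{m^2+\mathcal O^2}$, the exact FW transformation is \cite{FW,Thaller}
\begin{equation}
U_{FW}=e^{\beta\Theta},\qquad \Theta=\frac12\arctan\frac{\mathcal O}{m},\qquad U_{FW}HU_{FW}^\dagger=\beta E .
\end{equation}
A positive-energy spinor $\psi_{FW}$ has only upper components, and $\psi_D=(\cos\Theta+\sin\Theta)\psi_{FW}$. For real $s$, the spinor $\cos(s\Theta)\psi_{FW}$ has only upper components and $\sin(s\Theta)\psi_{FW}$ only lower ones. Hence the two densities belong to a single family of probability densities,
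\begin{equation}
\rho_s({\bf x})=\big|(e^{is\Theta}\psi_{FW})({\bf x})\big|^2=\rho_{-s}({\bf x}),\qquad \rho_0=\rho_{FW},\qquad\rho_1=\rho_D .
\end{equation}

Suppose that the energy of the state is at most $E_{\max}\le\infty$, and define $a\in(0,\pi/2]$ by $\cos a=m/E_{\max}$. Then $\psi_{FW}$ lies in the spectral subspace $|\Theta|\le a/2$. We borrow a device from the classical proofs of Bernstein's inequality \cite{Boas}, namely a Fourier series with alternating coefficients. For $|y|\le a$,
\begin{equation}
\label{eq:series}
1-\cos y=\sum_{n=0}^\infty(-1)^nc_n\cos\frac{n\pi y}{a},\qquad
c_0=1-\frac{\sin a}{a},\quad c_{n\ge1}=\frac{2a\sin a}{n^2\pi^2-a^2}.
\end{equation}
All $c_n$ are positive. Setting $y=0$ and $y=a$ shows that the $c_n$ with even $n$, and those with odd $n$, each sum to $(1-\cos a)/2$.

Equation (\ref{eq:series}) implies the identity
\begin{equation}
\label{eq:identity}
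\rho_{FW}-\rho_D=\sum_{n=0}^\infty(-1)^nc_n\,\rho_{n\pi/a}.
\end{equation}
To see this, first replace $\Theta$ by a step function of $\Theta$ that takes finitely many values $\vartheta_j\in[-a/2,a/2]$ on this subspace, and let $\psi_j$ be the corresponding components of $\psi_{FW}$. Then
\begin{equation}
\tfrac12(\rho_s+\rho_{-s})=\sum_{j,l}\cos[s(\vartheta_j-\vartheta_l)]\,\psi_j^\dagger\psi_l ,
\end{equation}
and the symmetrized form of Eq.~(\ref{eq:identity}) is Eq.~(\ref{eq:series}) at $y=\vartheta_j-\vartheta_l$. As the step functions converge uniformly to $\Theta$, each $\rho_s$ converges in $L^1$. The limit passes through the sum because $\sum c_n<\infty$.

Each $\rho_s$ assigns to $\Delta$ a number between $0$ and $1$. Consequently, for every state and every region,
\begin{equation}
\label{eq:TV}
|P_D(\Delta)-P_{FW}(\Delta)|\le\frac12\Big(1-\frac{m}{E_{\max}}\Big)\le\frac12 .
\end{equation}
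The value $1/2$ is never reached. It would require $\rho_0$ and $\rho_2$ to be carried by complementary sets, and hence $\langle\psi_{FW},e^{2i\Theta}\psi_{FW}\rangle=0$. But the real part of this number is $\langle m/E\rangle>0$. We will see that $1/2$ cannot be lowered even for a free particle, to which we restrict ourselves from now on.

The difference between the two densities is a short-distance effect. Indeed,
$\Theta=\frac12\int_m^\infty dM\,\boldsymbol\alpha\cdot{\bf p}/({\bf p}^2+M^2)$,
and the position-space kernel of the integrand has matrix norm $(1+Mr)e^{-Mr}/(4\pi r^2)$. For a bounded function $f$ with $|f({\bf x})-f({\bf y})|\le|{\bf x}-{\bf y}|$, Young's inequality gives
\begin{equation}
\label{eq:W1}
\Big|\int d^3{\bf x}\,f\,(\rho_D-\rho_{FW})\Big|\le\|[\Theta,f]\|
\le\frac12\int_m^\infty\! dM\int_0^\infty\! dr\,r(1+Mr)e^{-Mr}=\frac{3}{2m}.
\end{equation}

We now compute the probabilities of the half-space $x^3>0$. Let ${\bf p}_\perp=(p^1,p^2)$ and $\mu=\sqrt{m^2+{\bf p}_\perp^2}$, and introduce the rapidity $\theta$ by $p^3=\mu\sinh\theta$ and $E=\mu\cosh\theta$. Choose orthonormal two-spinors $\xi_\epsilon$, $\epsilon=\pm$, and an angle $b=b({\bf p}_\perp,\epsilon)$ such that
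\begin{equation}
\sigma^3\,\boldsymbol\sigma\cdot{\bf p}_\perp\,\xi_\epsilon=i\epsilon|{\bf p}_\perp|\,\xi_\epsilon,\qquad
\mu e^{ib}=m+i\epsilon|{\bf p}_\perp| .
\end{equation}
The angle $b$ takes all values in $(-\pi/2,\pi/2)$. For $m=0$ it takes only the values $\pm\pi/2$. The spinors
\begin{equation}
w_\epsilon=\frac{1}{\sqrt{2\mu(\mu+m)}}\begin{pmatrix}(\mu+m)\xi_\epsilon\\ \boldsymbol\sigma\cdot{\bf p}_\perp\,\xi_\epsilon\end{pmatrix}
\end{equation}
are orthonormal eigenvectors of $\boldsymbol\alpha\cdot{\bf p}_\perp+\beta m$ with eigenvalue $\mu$. Since $\alpha^3$ anticommutes with this matrix, $w_\epsilon^\dagger\alpha^3w_{\epsilon'}=0$, and $e^{\theta\alpha^3/2}w_\epsilon$ is an eigenvector of $H$ with eigenvalue $E$. Every state therefore has the form
\begin{equation}
\label{eq:psiD}
\psi_D({\bf p})=\sum_\epsilon\frac{e^{\theta\alpha^3/2}w_\epsilon}{\sqrt\mu\,\cosh\theta}\,g_\epsilon(\theta,{\bf p}_\perp),\qquad
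\|\psi_D\|^2=\sum_\epsilon\int d^2{\bf p}_\perp\,d\theta\,|g_\epsilon|^2 .
\end{equation}

A boost along $x^3$ with rapidity $\chi$ shifts the argument $\theta$ of $E\psi_D({\bf p})$ by $\chi$ and multiplies it by $e^{\chi\alpha^3/2}$. On $g$ it acts simply as
\begin{equation}
(T_\chi g)(\theta)=g(\theta-\chi),\qquad T_\chi=e^{i\chi K},\qquad K=i\partial_\theta .
\end{equation}

The upper components of $e^{\theta\alpha^3/2}w_\epsilon$ are $\cosh[(\theta+ib)/2]\,\xi_\epsilon$, with squared norm $(E+m)/(2\mu)$. Dividing the upper components of $\psi_D$ by $\cos\Theta=\sqrt{(E+m)/(2E)}$ gives those of the FW spinor,
\begin{equation}
\label{eq:psiFW}
\psi_{FW}({\bf p})=\sum_\epsilon\frac{e^{i\omega_b(\theta)}}{\sqrt E}\,g_\epsilon(\theta,{\bf p}_\perp)\,\xi_\epsilon,\qquad
\omega_b(\theta)=\arctan\Big(\tan\frac b2\,\tanh\frac\theta2\Big).
\end{equation}
The phase $\omega_b$ contains the entire Wigner rotation.

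In either representation the probability of $x^3>0$ is $(1+\langle\sgn x^3\rangle)/2$, and $\sgn x^3$ has the principal-value kernel $1/[\pi i(p^3-p'^3)]$. After inserting Eqs.~(\ref{eq:psiD}) and (\ref{eq:psiFW}), we find that $\sgn x^3$ is represented by operators that leave ${\bf p}_\perp$ and $\epsilon$ unchanged and have the following kernels in $\theta$:
\begin{subequations}
\begin{align}
R_D(\theta,\theta')&=\frac{\cosh[(\theta+\theta')/2]}{\pi i(\sinh\theta-\sinh\theta')}=\frac{1}{2\pi i\sinh[(\theta-\theta')/2]},\\
\label{eq:Rb}
R_b(\theta,\theta')&=e^{-i\omega_b(\theta)}\,\frac{\sqrt{\cosh\theta\cosh\theta'}}{\pi i(\sinh\theta-\sinh\theta')}\,e^{i\omega_b(\theta')} .
\end{align}
\end{subequations}
The first belongs to the Dirac density and the second to the FW density.

The second kernel simplifies at $b=\pm\pi/2$, where $\sqrt{\cosh\theta}\,e^{i\omega_b}=\cosh(\theta/2)\pm i\sinh(\theta/2)$:
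\begin{equation}
R_{\pm\pi/2}(\theta,\theta')=R_D(\theta,\theta')\mp\frac{1}{2\pi\cosh[(\theta+\theta')/2]} .
\end{equation}
Write $g(\theta)=(2\pi)^{-1/2}\int dk\,\hat g(k)e^{-ik\theta}$, so that $K$ is multiplication by $k$, and let $(Jg)(\theta)=g(-\theta)$. The integrals $\int_{\mathbb R}dt\,\sin(xt)/\sinh t=\pi\tanh(\pi x/2)$ and $\int_{\mathbb R}dt\,\cos(xt)/\cosh t=\pi\sech(\pi x/2)$ then yield
\begin{subequations}
\label{eq:normal}
\begin{align}
\label{eq:RD}
R_D&=\tanh\pi K,\\
\label{eq:Rstar}
R_{\pm\pi/2}&=\tanh\pi K\mp\sech(\pi K)\,J,\\
\label{eq:gauge}
R_b&=e^{-i\varphi_b}R_{\pi/2}\,e^{i\varphi_b},\qquad\varphi_b=\omega_b-\omega_{\pi/2}.
\end{align}
\end{subequations}
Equation (\ref{eq:RD}) is the Fermi-Dirac distribution in the boost generator, familiar from the Bisognano-Wichmann theorem \cite{BW}. The other two equations isolate the frame-dependent part of the FW probability.

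\section{Lorentz invariance of the probability density}
\label{sec:req}

We first extract from the continuity equation an invariance condition that involves only probabilities. We then measure how strongly the FW density violates it, and find the best invariant substitute.

\subsection{Continuity equation}

An observer moving along $x^3$ with rapidity $\chi$ describes the state $g$ as $T_{-\chi}g$. For this observer, the half-space $x'^3>0$ at time $x'^0=0$ is
\begin{equation}
\Sigma_\chi=\{(r\sinh\chi,\,{\bf x}_\perp,\,r\cosh\chi):\ r>0\}.
\end{equation}
All $\Sigma_\chi$ have the same boundary plane, and every timelike straight line that crosses one of them crosses them all.

Let $j^\mu$ be a continuously differentiable conserved current whose $L^1$ norm on $\Sigma_\chi$ is bounded on bounded intervals of $\chi$. Its flux through $\Sigma_\chi$ does not depend on $\chi$. To check this, apply the divergence theorem to $\eta(x/L)j^\mu$ between two of the half-spaces, where $\eta$ is smooth, has compact support, and equals $1$ near the origin. The volume element is $r\,dr\,d\chi\,d^2{\bf x}_\perp$. The function $r\,\partial_\mu[\eta(x/L)]$ is bounded uniformly in $L$ and tends pointwise to zero, so the volume term vanishes as $L\to\infty$.

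Hence, if a density is the time component of such a current and the current is covariant, its probability $\mathcal P(g)$ for the half-space $x^3>0$ satisfies
\begin{equation}
\label{eq:inv}
\mathcal P(T_\chi g)=\mathcal P(g)\quad\text{for all }\chi .
\end{equation}
We call a probability assignment \textit{invariant} if it obeys Eq.~(\ref{eq:inv}), and the analogous condition for every other half-space. No other consequence of covariance will be used. The Dirac probability is invariant by Eq.~(\ref{eq:RD}).

\subsection{Frame dependence of the FW probability}

Let $P_{FW}^\chi(g)=\langle g,\Pi^\chi g\rangle$ be the FW probability that the moving observer assigns to $\Sigma_\chi$. For given ${\bf p}_\perp$ and $\epsilon$, the projection $\Pi^\chi$ equals $(1+T_\chi R_bT_{-\chi})/2$. The largest disagreement between two observers is
\begin{equation}
N(\chi)=\sup_g\big|P^\chi_{FW}(g)-P^0_{FW}(g)\big|=\frac12\sup_b\big\|T_\chi R_bT_{-\chi}-R_b\big\| .
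\end{equation}
Here we used that $R_b$ is norm continuous on $|b|\le\pi/2$, because $|\partial_b\omega_b|\le1/2$. For the same reason the supremum may include the endpoints $b=\pm\pi/2$. There Eq.~(\ref{eq:Rstar}) and $T_\chi JT_{-\chi}=T_{2\chi}J$ give
\begin{equation}
\label{eq:diff}
T_\chi R_{\pm\pi/2}T_{-\chi}-R_{\pm\pi/2}=\pm\sech(\pi K)\,(1-e^{2i\chi K})\,J .
\end{equation}
Consequently,
\begin{equation}
\label{eq:delta}
N(\chi)\ge\delta(\chi)\equiv\max_k\frac{|\sin\chi k|}{\cosh\pi k},
\end{equation}
with equality for $m=0$.

For an upper bound we need all intermediate values of $b$. Let $u\in(1.19,1.2)$ solve $u\tanh u=1$, and put
\begin{equation}
\Gamma=\max_k\frac{k}{\cosh\pi k}=\frac1{\pi\sinh u}=0.21096\ldots .
\end{equation}
The maximum is attained at $k_0=u/\pi$. The projection $\Pi_b=(1+R_b)/2$ preserves the domain of $K$, since $R_{\pi/2}$ commutes with $|K|$ and $\varphi_b'$ is bounded. Appendix~\ref{sec:app} shows that
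\begin{equation}
\label{eq:key}
\|(1-\Pi_b)K\,\Pi_b\|\le\Gamma\qquad\text{for all }|b|\le\pi/2 .
\end{equation}

We now argue as in the Mandelstam-Tamm inequality \cite{MT}. For $g$ in the domain of $K$, put $g_\chi=T_{-\chi}g$. The derivative of $P^\chi_{FW}=\|\Pi^0g_\chi\|^2$ has modulus $2|\mathrm{Im}\langle(1-\Pi^0)g_\chi,K\Pi^0g_\chi\rangle|$, so
\begin{equation}
\label{eq:rate}
\Big|\frac{dP_{FW}^\chi}{d\chi}\Big|\le2\Gamma\sqrt{P_{FW}^\chi(1-P_{FW}^\chi)}\le\Gamma .
\end{equation}
Thus the angle $A=\arcsin\sqrt{P_{FW}^\chi}$ changes by at most $\Gamma|\chi|$. By continuity this holds for all states. Since $|\sin^2A-\sin^2A'|\le|\sin(A-A')|$, we arrive at
\begin{equation}
\label{eq:main1}
\max_k\frac{|\sin\chi k|}{\cosh\pi k}\ \le\ N(\chi)\ \le\ \sin\min\Big\{\Gamma|\chi|,\frac\pi2\Big\}.
\end{equation}
Choosing $k=k_0$ and $k=\pi/(2\chi)$ on the left shows that the bounds meet at both ends:
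\begin{equation}
\label{eq:ends}
\lim_{\chi\to0}\frac{N(\chi)}{|\chi|}=\Gamma,\qquad\lim_{|\chi|\to\infty}N(\chi)=1 .
\end{equation}
In particular, the constant $\Gamma$ in Eq.~(\ref{eq:rate}) is optimal. The bounds are also close at moderate speeds. For relative velocity $0.6$, that is, $\chi=\ln2$, they give $0.144<N<0.146$.

The same operators quantify the box argument of Ref.~\cite{ChoiHan}. Let $\psi_{FW}$ vanish at time $0$ outside the box $(-L,L)^2\times(0,L)$. The moving observer's half-space $x'^3<0$, $x'^0=0$ is spacelike separated from this box. Let $P_{\rm out}=1-P^\chi_{FW}$ be its FW probability. For every $L>0$,
\begin{equation}
\label{eq:box}
\delta(\chi)^2\le\sup P_{\rm out}\le N(\chi)^2 ,
\end{equation}
where the supremum runs over the states confined to the box.

The upper bound follows from $\|(1-\Pi^\chi)\Pi^0\|\le\|\Pi^0-\Pi^\chi\|$. For the lower bound, consider first $m=0$. By Eq.~(\ref{eq:Rstar}), $\Pi^0$ and $\Pi^\chi$ act on each pair $(\hat g(k),\hat g(-k))$ as rank-one projections, so $\|(1-\Pi^\chi)\Pi^0\|=\|\Pi^0-\Pi^\chi\|=\delta(\chi)$. Hence there is a smooth $\psi_{FW}$, compactly supported in $x^3>0$, whose massless value of $P_{\rm out}$ is as close to $\delta(\chi)^2$ as we wish.

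For large $\lambda$, the function $\lambda^{3/2}\psi_{FW}(\lambda{\bf x})$ is supported in the box. Its value of $P_{\rm out}$ at mass $m$ equals that of $\psi_{FW}$ at mass $m/\lambda$. By Eq.~(\ref{eq:psiFW}), the boosted FW spinor in momentum space converges almost everywhere to the massless one as the mass tends to zero. Its norm is constant, so it also converges in $L^2$. This proves Eq.~(\ref{eq:box}). A sufficiently fast observer can therefore find the particle, with FW probability arbitrarily close to $1$, in a region that is causally disconnected from the box.

\subsection{Optimal Lorentz invariant probability}

Let $\mathcal P$ be any invariant assignment. It need not be positive, local, or quadratic in the state. Let $d(\mathcal P)$ be the supremum of $|\mathcal P-P_{FW}|$ over states and regions. By Eq.~(\ref{eq:inv}),
\begin{equation}
|P_{FW}^\chi(g)-P^0_{FW}(g)|\le|P^0_{FW}(T_{-\chi}g)-\mathcal P(T_{-\chi}g)|+|\mathcal P(g)-P^0_{FW}(g)|\le2d(\mathcal P).
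\end{equation}
Thus $d(\mathcal P)\ge N(\chi)/2$ for all $\chi$, and Eq.~(\ref{eq:ends}) gives $d(\mathcal P)\ge1/2$. The Dirac probability is invariant and obeys Eq.~(\ref{eq:TV}). Consequently,
\begin{equation}
\label{eq:main2}
\min_{\mathcal P\ \rm invariant}\ \sup_{g,\,\Delta}|\mathcal P(\Delta)-P_{FW}(\Delta)|
=\sup_{g,\,\Delta}|P_D(\Delta)-P_{FW}(\Delta)|=\frac12 .
\end{equation}
This shows that the constant $1/2$ in Eq.~(\ref{eq:TV}) is sharp, and that no invariant probability approximates the FW probability better than the Dirac one in the worst case.

The lower bound persists if $\mathcal P$ is defined only on a dense boost-invariant subspace, because $N(\chi)$ is an operator norm. If $\mathcal P$ has an integrable density, it also persists when $\Delta$ is restricted to bounded boxes, since these exhaust a half-space.

A second property singles out the Dirac density. Equations (\ref{eq:normal}) give
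\begin{equation}
T_\chi R_bT_{-\chi}=e^{-i\varphi_b(\theta-\chi)}\big[\tanh\pi K-\sech(\pi K)\,T_{2\chi}J\big]e^{i\varphi_b(\theta-\chi)} .
\end{equation}
As $\chi\to\pm\infty$, the outer factors converge strongly to mutually inverse constant phases, and $T_{2\chi}$ converges weakly to zero. The weak limit is therefore $R_D$ for every $b$. By dominated convergence, every pure or mixed state satisfies
\begin{equation}
\label{eq:limit}
\lim_{\chi\to\pm\infty}P_{FW}^\chi=P_D(x^3>0).
\end{equation}
In the infinite-momentum frame, whose simplified kinematics is well known from light-front physics \cite{KogutSoper}, the FW probability of a half-space becomes the Dirac probability.

Now let $\mathcal P$ assign a finite, possibly signed, measure on space to each density matrix $\varrho$. Suppose that $\mathcal P$ is invariant and respects mixtures, that is, it is affine in $\varrho$. Suppose also that for every state and every half-space it stays within the range of the FW values:
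\begin{equation}
\label{eq:range}
\inf_\chi P^\chi_{FW}(\varrho)\le\mathcal P(\varrho)\le\sup_\chi P^\chi_{FW}(\varrho).
\end{equation}
This condition says that $\mathcal P$ respects any bound on which all the observers agree. The Dirac probability satisfies it by Eq.~(\ref{eq:limit}). We show that no other such assignment does.

Put $\varrho_n=n^{-1}\sum_{l=1}^nT_{-l}\,\varrho\,T_l$. Then $\mathcal P(\varrho_n)=\mathcal P(\varrho)$, while $P^\chi_{FW}(\varrho_n)=n^{-1}\sum_lP^{\chi+l}_{FW}(\varrho)$. Given $\varepsilon>0$, Eq.~(\ref{eq:limit}) provides an $X$ such that $|P^\chi_{FW}(\varrho)-P_D(\varrho)|\le\varepsilon$ for $|\chi|>X$. At most $2X+1$ of the numbers $\chi+l$ lie in $[-X,X]$. Hence
\begin{equation}
\sup_\chi|P^\chi_{FW}(\varrho_n)-P_D(\varrho)|\le\varepsilon+\frac{2X+1}{n}.
\end{equation}
Applying Eq.~(\ref{eq:range}) to $\varrho_n$ and letting $n\to\infty$ and $\varepsilon\to0$ gives $\mathcal P(\varrho)=P_D(\varrho)$ for $x^3>0$.

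The Dirac and FW densities are covariant under rotations and translations, so the argument applies to every half-space. The values of a finite measure on half-spaces determine its Fourier transform along every direction, and hence the measure itself \cite{CramerWold}. Therefore $\mathcal P=P_D$ on all regions.

\section{Conclusion}
\label{sec:conc}

We have turned the Lorentz-invariance objection to the FW density into sharp quantitative statements. The FW probability of a half-space changes with rapidity at a maximal rate of exactly $\Gamma=0.21096\ldots$, whatever the mass. At large rapidity the disagreement between observers can approach $1$, even for a particle confined to an arbitrarily small box.

Restoring invariance requires changing some FW probabilities by an amount arbitrarily close to $1/2$, or more. The Dirac density restores it while changing every probability by less than $1/2$. It is also the only invariant density, affine in the state, that stays within the range of the FW half-space probabilities of all observers. Thus even if the FW probabilities are taken as the starting point, Lorentz invariance leads back to the Dirac density. The largest discrepancies require high energies and short distances, as Eqs.~(\ref{eq:TV}) and (\ref{eq:W1}) show.

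We have not determined whether $N(\chi)=\delta(\chi)$ at finite rapidity for $m>0$. We also do not claim that Eq.~(\ref{eq:TV}) at finite $E_{\max}$ or Eq.~(\ref{eq:W1}) is sharp, or that the minimizer in Eq.~(\ref{eq:main2}) is unique without the condition (\ref{eq:range}).

\appendix

\section{Derivation of Eq.~(\ref{eq:key})}
\label{sec:app}

By Eq.~(\ref{eq:gauge}), we must bound $(1-\Pi_{\pi/2})(K+\varphi_b')\Pi_{\pi/2}$. By Eq.~(\ref{eq:Rstar}), the vectors $g$ in the range of $\Pi_{\pi/2}$ and $h$ in the range of $1-\Pi_{\pi/2}$ have the form
\begin{equation}
\hat g(k)=e^{\pi k/2}G(k),\qquad\hat h(k)=e^{-\pi k/2}F(k),
\end{equation}
with $G$ odd and $F$ even. Their norms are $\|g\|^2=\int dk\,|G|^2\cosh\pi k$ and $\|h\|^2=\int dk\,|F|^2\cosh\pi k$. It suffices to take $F$ and $G$ bounded and compactly supported.

The derivative of the phase and its Fourier transform are
\begin{equation}
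\omega_b'(\theta)=\frac{\sin b}{2(\cosh\theta+\cos b)},\qquad
\frac1{2\pi}\int d\theta\,e^{ix\theta}\omega_b'(\theta)=\frac{\sinh bx}{2\sinh\pi x}.
\end{equation}
In $\langle h,\omega_b'g\rangle$ we substitute $k\to-k$ in the argument of $\hat h$. The kernel becomes $e^{\pi x/2}\sinh(bx)/(2\sinh\pi x)$ with $x=k+k'$. By the parities of $F$ and $G$, only its odd part contributes. Hence
\begin{subequations}
\begin{align}
\label{eq:form}
\langle h,(K+\varphi_b')g\rangle&=\int dk\,k\,\bar FG-\iint dk\,dk'\,V_b(k+k')\bar F(k)G(k'),\\
V_b(x)&=\frac{\sinh(\pi x/2)-\sinh bx}{4\cosh(\pi x/2)} .
\end{align}
\end{subequations}
The kernel is real, so we may take $F$ and $G$ real. Put $z=F+G$ and $W(k)=\Gamma\cosh\pi k-k\ge0$. Equation (\ref{eq:key}) is equivalent to the nonnegativity, for all real $z$, of
\begin{align}
q_b[z]&=\Gamma(\|g\|^2+\|h\|^2)-2\langle h,(K+\varphi_b')g\rangle\nonumber\\
&=\int dk\,Wz^2+\iint dk\,dk'\,V_b(k+k')z(k)z(k') .
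\end{align}

For $b=\pi/2$ we have $V_b=0$, so $q_b\ge0$. Equation (\ref{eq:Rb}) gives $JR_bJ=-R_{-b}$, and $JKJ=-K$. The norm in Eq.~(\ref{eq:key}) is therefore even in $b$. In particular $q_{-\pi/2}\ge0$, and only $0\le b<\pi/2$ remains to be treated. With $s=\sin b$, we decompose
\begin{equation}
V_b=\frac{1-s}2\,V_{-\pi/2}+\frac{1+s}{2}\,\ell,\qquad
\ell(x)=\frac{s\sinh(\pi x/2)-\sinh bx}{2(1+s)\cosh(\pi x/2)} .
\end{equation}
It is then enough to prove
\begin{equation}
\label{eq:goal}
\int dk\,Wz^2+\iint dk\,dk'\,\ell(k+k')z(k)z(k')\ge0 .
\end{equation}
For $b=0$ we have $\ell=0$, so let $0<b<\pi/2$.

We first estimate $\ell$. Shifting the contour by $i\pi$, past the poles at $t=i(\pi/2\pm b)$, gives
\begin{equation}
\int_{\mathbb R}dt\,\frac{\sin(xt)\sinh t}{\sinh^2t+\cos^2b}=\frac{\pi\sinh bx}{s\cosh(\pi x/2)} .
\end{equation}
It follows that
\begin{equation}
\label{eq:ell}
\ell(x)=\frac{s(1-s)}{\pi}\int_0^\infty\frac{\sin(xt)\,dt}{\sinh t\,(\sinh^2t+\cos^2b)}
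=\tau\int_0^\infty\frac{\sin xt}{t}\,d\nu_b(t),
\end{equation}
where $\nu_b$ is the probability measure with density proportional to $t/[\sinh t\,(\sinh^2t+\cos^2b)]$. Since $b\ge s$,
\begin{equation}
0<\tau=\ell'(0)=\frac{\pi s/2-b}{2(1+s)}\le\frac{\pi-2}{8}<\frac17 .
\end{equation}

The ratio of the densities of $\nu_b$ and $\nu_0$ decreases with $t$, so the second moment of $\nu_b$ is at most that of $\nu_0$. For $\nu_0$, the last integral in Eq.~(\ref{eq:ell}) is proportional to $\tanh(\pi x/2)-x\sech(\pi x/2)$. Expanding this to order $x^3$ gives
\begin{equation}
\int t^2\,d\nu_b\le\int t^2\,d\nu_0=\frac{\pi^2(\pi-3)}{2(\pi-2)}<\frac58 .
\end{equation}
The point $x_0=2k_0=2u/\pi$ satisfies $x_0>3/4$ and $x_0^2<3/5$. Using the Cauchy-Schwarz inequality and $\sin y\ge y-y^3/6$ for $y\ge0$, we obtain
\begin{equation}
\label{eq:three}
|\ell'|\le\tau,\qquad|\ell''|\le\frac45\tau,\qquad
\ell(x_0)\ge\tau x_0\Big(1-\frac{5x_0^2}{48}\Big)>\frac7{10}\tau .
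\end{equation}

The function $W$ vanishes at $k_0$, so we split off a positive rank-one kernel that matches $\ell(k+k')$ there. With $y=k-k_0$ and $y'=k'-k_0$, write
\begin{equation}
\label{eq:split}
\ell(k+k')=\frac{\ell(x_0+y)\,\ell(x_0+y')}{\ell(x_0)}+r(y,y').
\end{equation}
The remainder is
\begin{align}
r(y,y')={}&\ell(x_0+y+y')-\ell(x_0+y)-\ell(x_0+y')+\ell(x_0)\nonumber\\
&-\frac{[\ell(x_0+y)-\ell(x_0)]\,[\ell(x_0+y')-\ell(x_0)]}{\ell(x_0)} .
\end{align}
By Eq.~(\ref{eq:three}), $|r(y,y')|\le(4/5+10/7)\,\tau|yy'|\le|yy'|/3$. The first term in Eq.~(\ref{eq:split}) contributes a nonnegative square to Eq.~(\ref{eq:goal}). The Cauchy-Schwarz inequality then gives
\begin{equation}
\iint dk\,dk'\,\ell(k+k')z(k)z(k')\ge-\frac13\Big(\int dk\,|yz|\Big)^2\ge-\frac I3\int dk\,Wz^2,
\end{equation}
where $I=\int dk\,(k-k_0)^2/W(k)$.

It remains to show that $I\le3$. Put $v=\pi(k-k_0)$. The relations $\Gamma\cosh u=u/\pi$ and $\Gamma\sinh u=1/\pi$ give
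\begin{equation}
\pi^2I=\int_{\mathbb R}\frac{v^2\,dv}{u(\cosh v-1)+\sinh v-v}.
\end{equation}
For $v>0$ the denominator is at least $u(\cosh v-1)$, and the contribution is at most $2\pi^2/(3u)<6$. For $v=-t<0$ the denominator is the sum of two nonnegative terms,
\begin{equation}
(u-1)(\cosh t-1)+(e^{-t}-1+t).
\end{equation}
For $t\le4$ we keep the second term, which is at least $t^2/(2+t)$. The contribution is at most $\int_0^4(2+t)\,dt=16$. For $t\ge4$ we keep the first term, which is at least $0.19\times0.48\,e^t$. The contribution is at most $26e^{-4}/(0.19\times0.48)<6$. Thus $I<28/\pi^2<3$, which proves Eq.~(\ref{eq:goal}) and hence Eq.~(\ref{eq:key}).

\end{document}
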